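\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Quasi-states and the Liouville measure\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a local Gleason-type theorem for closed symplectic manifolds of dimension at least twelve. There is a Darboux ball, depending only on the manifold, on which every Hamiltonian-invariant symplectic quasi-state is a multiple of the Liouville measure. It follows that an invariant quasi-state whose non-additivity is bounded by the Poisson bracket with a small constant is close to the Liouville measure in norm. Both statements are false on surfaces. The proof is elementary and rests on a relation between three twists of the disk.
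\end{abstract}

\section{Introduction and results}

Let \((M,\omega)\) be a closed connected symplectic manifold of dimension \(2n\). Denote by \(\lambda\) integration against its normalized Liouville measure, and by \(\|\cdot\|\) the supremum norm. A \textsl{symplectic quasi-state} on \(M\) is a functional \(\zeta\colon C(M)\to\R\) such that:

(i) \(\zeta(F)\le\zeta(G)\) whenever \(F\le G\);

(ii) \(\zeta\) is linear on Poisson-commutative subspaces of \(C^\infty(M)\);

(iii) \(\zeta(1)=1\).\\
We call \(\zeta\) \textsl{invariant} if \(\zeta(F\circ\phi)=\zeta(F)\) for all Hamiltonian diffeomorphisms \(\phi\). We say that it \textsl{vanishes on} an open set if \(\zeta(F)=0\) for all \(F\) supported in that set.

These objects were introduced by Entov and Polterovich \cite{EP}, building on the work of Aarnes \cite{Aa}. Invariance is part of the original definition, and it holds for the quasi-states coming from Floer theory. The only linear invariant quasi-state is \(\lambda\).

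In quantum mechanics, Gleason's theorem says that linearity on commuting observables forces linearity. The classical analogue is false on many closed manifolds. Our main result is that in high dimensions it is true at a fixed scale. Write \(B(R)=\{\pi|z|^2<R\}\subset\C^n\).

\begin{thm}\label{main}
For every \(n\ge6\) there is \(\kappa=\kappa(n)>0\) with the following property. Let \(\iota\colon B(R)\to M^{2n}\) be a symplectic embedding, and put \(U=\iota(B(\kappa R))\). Then for every invariant symplectic quasi-state \(\zeta\) on \(M\) there is \(c\in[0,1]\) such that
\[\zeta(F)=c\,\lambda(F)\quad\text{for all \(F\) supported in \(U\).}\]
If \(c=1\), then \(\zeta=\lambda\). Otherwise \(\zeta=c\lambda+(1-c)\zeta_0\), where \(\zeta_0\) is an invariant symplectic quasi-state which vanishes on \(U\).
\end{thm}

\begin{rem}
The ball \(U\) does not depend on \(\zeta\). Thus an invariant quasi-state which vanishes on some nonempty open set, however small, vanishes on \(U\). One cannot take \(\kappa=1\): the Entov--Polterovich quasi-state on \(\C P^n\) vanishes on small balls, but not on balls containing the Clifford torus.
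\end{rem}

The theorem follows from a characterization of the Lebesgue integral. For \(0<R\le\infty\), an \textsl{invariant quasi-integral} on \(B(R)\) is a functional \(\mu\colon C_c^\infty(B(R))\to\R\) which is monotone, linear on Poisson-commutative subspaces, and invariant under compactly supported Hamiltonian isotopies.

\begin{thm}\label{local}
Let \(n\ge6\). On functions supported in \(B(\kappa R)\), every invariant quasi-integral on \(B(R)\subset\C^n\) is a constant multiple of the Lebesgue integral. In particular, the only invariant quasi-integrals on \(\C^n\) are the nonnegative multiples of the Lebesgue integral.
\end{thm}

We now turn to the Poisson bracket. Put \(\Pi(F,G)=|\zeta(F+G)-\zeta(F)-\zeta(G)|\) and consider the inequality
\begin{equation}\label{pb}
\Pi(F,G)^2\le K\,\|\{F,G\}\|\quad\text{for all }F,G\in C^\infty(M).
\end{equation}
It was proved in \cite{EPZ} for quasi-states coming from Calabi quasi-morphisms, and by Zapolsky \cite{Za} for all simple quasi-states on closed surfaces. On the sphere there are invariant quasi-states which vanish on small disks and satisfy \eqref{pb} with arbitrarily small \(K\), see example \ref{links}. In high dimensions there are none.

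\begin{thm}\label{gap}
If \(\dim M\ge12\), there is \(C=C(M,\omega)\) such that every invariant symplectic quasi-state satisfying \eqref{pb} also satisfies
\[|\zeta(F)-\lambda(F)|\le C\sqrt K\,\|F\|\quad\text{for all }F\in C(M).\]
If in addition \(\zeta\) vanishes on some nonempty open set, then \(K\ge C^{-2}\).
\end{thm}

Let us relate these results to earlier work. On a surface every quasi-state in the sense of Aarnes is symplectic \cite{EP}. In higher dimensions, the closest constraint on symplectic quasi-states is due to Dickstein and Zapolsky \cite{DZ}. They show that in dimension at least four, a symplectic quasi-state obtained from the Aarnes construction is a \(\delta\)-measure. Theorem \ref{main} assumes invariance, but makes no assumption on the origin of \(\zeta\). In particular, \(\zeta\) need not be simple, satisfy \eqref{pb}, or come from a function on the Hamiltonian group.

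The examples on the sphere come from the link invariants of \cite{PS,CGHMSS}. Mak, Seyfaddini and Smith \cite{MSS} have proposed a way to extend such invariants to higher dimensions, while Irie \cite[Section 7]{Ir} explains why the elementary spectral invariants fail to give an extension. Theorem \ref{main} shows that the corresponding quasi-states have no analogue in dimension at least twelve.

The proof converts a relation in the Hamiltonian group of the disk into a symplectic packing. The conversion uses regions under graphs of Hamiltonians, as in Lalonde--McDuff \cite{LM}. Relations in Hamiltonian groups have been applied to packing problems by Edtmair \cite{Ed} and in \cite{OAI}. We also use the move by which Chekanov \cite{Ch} identified different product tori. The additional idea is to apply one relation in several factors of \(\C^n\) at once. Its effect is then multiplied by the number of factors, while its cost stays the same.

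\section{Definitions and examples}

\subsection{Conventions}

Hamiltonians are \(1\)-periodic in time, \(\iota_{X_H}\omega=dH\), the flow is \(\phi_H^t\), and \(\phi_H=\phi_H^1\). On \(\C\) we use \(h=\pi|w|^2\) and \(t=\arg w/2\pi\), so that \(\omega=dh\wedge dt\). Put \(D(x)=\{h<x\}\) and \(D=D(1)\). A \textsl{radial} function is a function of \(h\). On \(\C^n\) put \(a_i=\pi|z_i|^2\), and call functions of \(a=(a_1,\dots,a_n)\) \textsl{toric}. We identify a set of values of \(a\) with its preimage in \(\C^n\), and write \(\one_x\) for the indicator function of \([0,x)\).

Let \(\Ham(D)\) be the group generated by compactly supported Hamiltonians on \(D\). Let \(d(\phi,\psi)\) be the infimum of \(\|H\|\) over all such Hamiltonians generating \(\phi\psi^{-1}\). This version of Hofer's distance is bi-invariant, and \(d(\phi_H,\phi_{H'})\le\|H-H'\|\). The Calabi homomorphism \(\phi_H\mapsto\iint H\,\omega\,dt\) is \(1\)-Lipschitz for \(d\).

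We use the following standard consequences of the theorems of Moser and Smale \cite{Sm}, see \cite{MS}.

(A) The group of compactly supported symplectomorphisms of an open disk coincides with its Hamiltonian group and is contractible.

(B) Two finite strictly nested families of smooth closed disks in an open disk, with the same areas, are related by an element of its Hamiltonian group. This element can be prescribed on the closed annulus between two consecutive boundary circles.

(C) A compactly supported symplectomorphism of the cylinder \(\{y>0\}\times S^1\) is the time-one map of a Hamiltonian which vanishes for small \(y\) and equals \(Ny+\mathrm{const}\) for large \(y\), where \(N\in\Z\).

\subsection{The toric measure}\label{toric}

Let \(\mu\) be an invariant quasi-integral on \(B(R)\). Toric functions commute with each other, so on them \(\mu\) is integration against a positive Radon measure \(m\) on \(\{a_i\ge0,\ \sum a_i<R\}\). We call \(m\) the \textsl{toric measure} of \(\mu\), and write \(m(f)=\int f\,dm\).

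Suppose that a Hamiltonian isotopy \(\psi_s\) of \(\C^n\), starting at the identity, keeps \(\supp F\) inside \(B(R)\). Cutting off its Hamiltonian, we get \(\mu(F\circ\psi_1^{-1})=\mu(F)\). In particular, \(m\) is invariant under permutations of the coordinates, since \(U(n)\) is connected.

\subsection{Quasi-states on the sphere}

\begin{exam}\label{links}
Let \(S^2\) have area \(1\). For every \(k\), a link of \(k\) parallel circles dividing the sphere into equal areas defines a Hofer-Lipschitz homogeneous quasi-morphism with defect \(O(1/k)\), see \cite{PS} and \cite[Section 7]{CGHMSS}. The associated invariant quasi-state \(\zeta_k\) assigns to a function of the height the average of its values on the \(k\) circles. It vanishes on disks of area less than \(1/(k+1)\), and by \cite{EPZ} it satisfies \eqref{pb} with \(K=O(1/k)\).

On a given disk, \(\zeta_k\) is not a multiple of the area when \(k\) is large. So theorems \ref{main}, \ref{local} and \ref{gap} all fail for \(n=1\).
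\end{exam}

\section{Proofs}

\subsection{Three twists of the disk}

Define the following functions on \([0,1]\), and regard them also as radial functions on \(D\):
\[P(h)=\tfrac12(1-h)^2,\qquad P_0(h)=(1-h)-\tfrac12(1-h)^2.\]

\begin{lemma}\label{twists}
For every \(\ve>0\) there are a radial function \(Q\in C_c^\infty(D)\), elements \(g_1,g_2\in\Ham(D)\), and a compactly supported Hamiltonian \(H_0\) on \(D\) such that
\[\|Q+P\|<\ve,\qquad\|H_0+P_0\|<\ve,\qquad\phi_{Q\circ g_2}\,\phi_{Q\circ g_1}=\phi_{H_0}.\]
\end{lemma}

\begin{proof}
We shall smooth the classical relation between the three parabolic generators of the congruence group \(\Gamma(2)\).

\textsl{The linear model.} Equip \(T=\R^2/\Z^2\) with the form \(2\,du\wedge dv\). The quotient \(S=T/\pm1\) is a sphere of area \(1\) with four cone points. Near a cone point let \(y\) be the area enclosed by the Euclidean circles around it. Together with the doubled angle, \(y\) defines a Darboux chart, so \(S\) is a smooth symplectic sphere. Identify \(S\setminus\{[0]\}\) with \(D\) so that \(y=1-h\) near \([0]\).

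Put \(\ell_1=v\), \(\ell_2=u\), \(\ell_3=u-v\). The time-one maps of the Hamiltonians \(2\ell_j^2\) on \(\R^2\) are
\[L_1=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
L_2=\begin{pmatrix}1&0\\-2&1\end{pmatrix},\qquad
L_3=\begin{pmatrix}-1&2\\-2&3\end{pmatrix},\]
and \(L_1L_2L_3=-I\). Each \(L_j\) acts on \(S\), fixes the cone points, and is given by the same matrix in coordinates centered at any of them.

The function \(x_j=2\dist(\ell_j,\Z)\) maps \(S\) onto \([0,1]\), and \(\{x_j<x\}\) is a disk of area \(x\) containing \([0]\). Fix a small \(\delta>0\). By (B) there is \(g_j\in\Ham(D)\) such that \(y_j=(1-h)\circ g_j\) equals \(x_j\) on \(\{\delta\le x_j\le1-\delta\}\). Choose a smooth function \(k\) on \([0,1]\) with
\[k=0\text{ on }[0,\delta],\qquad k(x)=x-\tfrac12\text{ on }[1-\delta,1],\qquad|k(x)-\tfrac12x^2|=O(\delta^2),\]
and let \(\tau_j\in\Ham(D)\) be the time-one map of \(k(y_j)\). It is the identity on \(\{x_j\le\delta\}\). It is also the identity on \(\{x_j\ge1-\delta\}\), where the flow makes one full turn.

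\textsl{Smoothing the maps \(L_j\).} The function \(R_j=\frac12x_j^2-k(x_j)\) equals \(2\dist(\ell_j,\Z)^2\) on \(\{x_j\le\delta\}\), and \(2\dist(\ell_j,\frac12+\Z)^2\) on \(\{x_j\ge1-\delta\}\). Hence it is a smooth even function on \(T\), and \(\|R_j\|=O(\delta^2)\). Checking separately on these two regions and on the annulus between them, we find that \(L_j=\tau_j\phi_{R_j}\) on \(S\).

Fix an even cutoff function \(\beta\) on \(\R^2\) which equals \(1\) near \(0\), and let \(\sigma\ll\delta\). Let \(R_j'\) be equal to \(\beta(\xi/\sigma)\,2\ell_j(\xi)^2\) in the centered coordinate \(\xi\) near each cone point, and to zero elsewhere. Since \(R_j=R_j'\) near the cone points, the Hamiltonian of the isotopy \(\phi_{R_j}^t(\phi_{R_j'}^t)^{-1}\), \(0\le t\le1\), vanishes near them. It therefore descends to a compactly supported Hamiltonian on \(D\) of norm \(O(\delta^2)\). Thus
\[\widehat L_j:=L_j\phi_{R_j'}^{-1}\in\Ham(D),\qquad d(\widehat L_j,\tau_j)=O(\delta^2).\]

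\textsl{The product.} The map \(\widehat L_1\widehat L_2\widehat L_3\) is the identity of \(S\) outside the \(O(\sigma)\)-neighborhoods of the cone points. In each of these neighborhoods it is the rescaling by \(\sigma\) of one fixed symplectomorphism of \(\R^2/\pm1\), which is the identity near \(0\) and near infinity.

By (A), the three pieces at the cone points lying in \(D\) are at distance \(O(\sigma^2)\) from the identity. For small \(\sigma\) we have \(y_3=y\) on the support of the piece at \([0]\). By (C) and rescaling, this piece is generated by a compactly supported Hamiltonian on \(D\) which is \(O(\sigma^2)\)-close to \(Ny_3\). The integer \(N\) does not depend on \(\delta\) or \(\sigma\).

Choose a smooth function \(k_0\) on \([0,1]\), vanishing near \(0\), with \(|k_0(x)-x|\le\delta\). We obtain
\[d\big(\tau_1\tau_2\tau_3,\ \phi_{Nk_0(y_3)}\big)=O(\delta).\]
The Calabi invariants of these two maps tend to \(3\cdot\frac16\) and \(N/2\) as \(\delta\to0\). Hence \(N=1\), and
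\[d\big(\tau_2^{-1}\tau_1^{-1},\ \phi_{(k-k_0)(y_3)}\big)=O(\delta).\]
After a conjugation we may assume that \(y_3=1-h\). Then \((k-k_0)(y_3)\) is \(O(\delta)\)-close to \(-P_0\). Take \(Q=-k(1-h)\), and obtain \(H_0\) by composing the flow of \((k-k_0)(y_3)\) with the flow of a Hamiltonian of norm \(O(\delta)\) which vanishes near integer times.
\end{proof}

\subsection{A packing}

Let \(\gamma_t\), \(t\in S^1\), be a loop of Hamiltonian diffeomorphisms of \(\C^k\) generated by \(L(t,z)\). The map
\begin{equation}\label{Gamma}
\Gamma(h,t,z)=\big(h+L(t,\gamma_tz),\ t,\ \gamma_tz\big)
\end{equation}
is a symplectomorphism of \(\R\times S^1\times\C^k\).

\begin{lemma}\label{loops}
Let \(Z\subset\C^k\) be a closed ball or polydisk. Let \(\gamma^s\), \(s\in[0,1]\), be a piecewise smooth homotopy from the constant loop to \(\gamma\), through loops based at the identity and preserving \(Z\). Suppose that their Hamiltonians satisfy \(|L^s|\le A\) on \(Z\), and vanish at a point \(z_0\) fixed by all the loops. Let \(A<h_0<h_1\).

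Then there is a Hamiltonian isotopy of \(\C\times\C^k\) which preserves \(\C\times Z\), is stationary for \(h\ge h_1+A+1\), and whose time-one map equals \(\Gamma\) on \(\{h_0\le h\le h_1\}\times Z\).
\end{lemma}

\begin{proof}
The maps \(\Gamma^s\) defined by \eqref{Gamma} form a symplectic isotopy which fixes the cylinder \(\R\times S^1\times\{z_0\}\) pointwise. Its flux therefore vanishes. Since it preserves \(t\), it is generated by a Hamiltonian \(F_s(t,z)\) which does not depend on \(h\).

Multiply \(F_s\) by a function of \(h\) which equals \(1\) on \([h_0-A,h_1+A]\) and is supported in \((0,h_1+A+1)\). This only rescales the \(z\)-component of the vector field, so \(\C\times Z\) is still preserved. Finally, cut off in \(z\) away from \(Z\).
\end{proof}

Consider the following toric subsets of \(\C\times D^3\), where the sums are over \(i=2,3,4\):
\[X(b)=\Big\{a_1<b-\sum P(a_i)\Big\},\qquad X_0(b)=\Big\{a_1<b-\sum P_0(a_i)\Big\}.\]

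\begin{prop}\label{packing}
Let \(b_1,b_2\in[20,21]\). Any two compact sets \(Y_j\subset X(b_j)\), \(j=1,2\), can be moved to disjoint subsets of \(X_0(b_1+b_2)\) by Hamiltonian isotopies which keep them inside \(D(100)\times D^3\).
\end{prop}

\begin{proof}
For small \(\ve\) we have \(Y_j\subset X(b_j-6\ve)\). Replacing \(b_j\) by \(b_j-2\ve\), we see that it suffices to move the sets \(X(b_j-4\ve)\) disjointly into \(X_0(b+3\ve)\), where now \(b_j\in[19,21]\) and \(b=b_1+b_2\).

Take \(Q,g_1,g_2,H_0\) from lemma \ref{twists}. We may assume that \(|Q|,|H_0|\le1\). For a function \(F\) on \(D\) write \(\widehat F(z)=F(z_2)+F(z_3)+F(z_4)\).

Divide \((0,1)\) into consecutive open intervals \(J_1,J_2\) of lengths \(b_j/b>1/3\). Choose smooth functions \(0\le\beta_j\le4\) on \(S^1\) with integral \(1\), positive on \(J_j\) and zero elsewhere. The Hamiltonian
\[H=\beta_1(t)\,Q\circ g_1+\beta_2(t)\,Q\circ g_2\]
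satisfies \(\phi_H=\phi_{H_0}\). We first move our two sets into
\[Y=\{h<b+\widehat H(t,z)\}\subset\C\times D^3.\]

For \(|x|\le3\), the sector \(S_j(x)=\{t\in J_j,\ 0<h<b+\beta_j(t)x\}\) is an open disk of area \(b_j+x\), and it increases with \(x\). Subdivide \([-3,3]\) by points \(x_l\) with mesh at most \(\ve/2\). Choose strictly nested smooth closed disks \(E_l\subset S_j(x_l)\) of areas \(b_j+x_l-\ve/2\). By (B) there is \(\sigma_j\in\Ham(D(60))\) which takes the round disks of these areas onto the \(E_l\). Then
\[\sigma_j\big(D(b_j+x-\ve)\big)\subset S_j(x)\quad\text{for all }|x|\le3.\]
The set \(X(b_j-4\ve)\) is contained in \(\{h<b_j+\widehat Q(z)-\ve\}\). Hence the map \(\sigma_j\times g_j^{-1}\times g_j^{-1}\times g_j^{-1}\) takes it into \(Y\cap\{t\in J_j\}\). The two images are disjoint.

It remains to move \(Y\). The loop \(\gamma_t=\phi_{H_0}^t(\phi_H^t)^{-1}\) in \(\Ham(D)\) is generated by \(L=H_0-H\circ\gamma_t^{-1}\), and \(|L|\le5\). We claim that it can be contracted through loops whose Hamiltonians obey the same bound. Indeed, conjugation by the dilation with factor \(\rho\le1\) multiplies the norms of Hamiltonians by \(\rho^2\). So we first shrink \(\gamma\) by dilations. When \(\rho\) is small enough, we apply the dilated copy of any fixed contraction of \(\gamma\), which exists by (A).

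Let this homotopy act diagonally on the three factors. Apply lemma \ref{loops} with \(Z=\overline D{}^3\), \(A=15\), \(h_0=b-12\), \(h_1=b+12\). The resulting diffeomorphism of \(\C\times Z\) takes the graph \(\{h=b+\widehat H\}\) onto the graph \(\{h=b+\widehat H_0\}\). It therefore takes \(Y\) onto \(\{h<b+\widehat H_0\}\), which is contained in \(X_0(b+3\ve)\). All the motions take place in \(\{h\le70\}\).
\end{proof}

\subsection{Properties of the toric measure}

From now on \(n\ge6\), \(\mu\) is an invariant quasi-integral on \(B(100n)\), and \(m\) is its toric measure. All the sets and isotopies below, apart from the unitary ones already mentioned, stay inside \(D(100)^n\subset B(100n)\). For \(u\ge0\) and \(x>0\) with \(u+x<50\), put
\[W(u,x)=\one_{u+x}-\one_u-\one_x.\]

\begin{lemma}\label{props}
There is an absolute constant \(A\ge1\) such that the following hold.

\textup{(a)} If each \(f_i\) is either some \(W(u,x)\) or a bounded nonnegative Borel function on \([0,50)\), then \(m(f_1\otimes\dots\otimes f_n)\ge0\).

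\textup{(b)} For \(b_1,b_2\in[20,21]\) and every Borel set \(E\subset[0,1)^{n-4}\),
\[m(X(b_1)\times E)+m(X(b_2)\times E)\le m(X_0(b_1+b_2)\times E).\]

\textup{(c)} Let \(0<\eta<1/(10A)\). The shift \(a_1\mapsto a_1+a_6-a_5\) preserves the measure of Borel subsets of
\[\{a\in[0,50)^n\mid a_1\ge A\eta,\ a_5+a_6\le4\eta\}.\]
\end{lemma}

\begin{proof}
(a) Let \(u>0\), and let \(0\le f\le1\) be a smooth radial function with compact support in \(D(x)\). By (B), some \(\sigma\in\Ham(D(50))\) moves \(\supp f\) into the annulus \(\{u<h<u+x\}\), which has area \(x\). Let \(0\le f'\le1\) be a smooth radial function which equals \(1\) near \(\sigma(\supp f)\). Then \(f'\) commutes with \(f\circ\sigma^{-1}\), and \(f'-f\circ\sigma^{-1}\ge0\).

Do this in each variable in which \(f_i\) is of the form \(W(u,x)\), and take smooth nonnegative radial functions in the other variables. The product of the resulting nonnegative functions has nonnegative quasi-integral. When the product is expanded, its terms commute pairwise. By invariance, the maps \(\sigma\) can then be dropped from each term. So the same product, with \(f'-f\) in place of \(f'-f\circ\sigma^{-1}\), has nonnegative \(m\)-integral. Now let \(f\to\one_x\) and \(f'\to\one_{u+x}-\one_u\) pointwise. The passage from smooth to Borel weights in the other variables is standard.

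(b) Let \(0\le f_j\le1\) be smooth toric functions with compact support in \(X(b_j)\). Let \(\psi_j\) be the maps given by proposition \ref{packing} for these supports. Choose a smooth toric function \(0\le f_0\le1\), supported in \(X_0(b_1+b_2)\) and equal to \(1\) on the two images. For every smooth weight \(g(a_5,\dots,a_n)\ge0\) we have
\[(f_1\circ\psi_1^{-1})\,g+(f_2\circ\psi_2^{-1})\,g\le f_0\,g.\]
The summands have disjoint supports and thus commute. Hence \(m(f_1g)+m(f_2g)\le m(f_0g)\), which implies (b).

(c) The Hamiltonian \(a_6-a_5\) on \(\C^2\) generates a loop in \(SU(2)\). Fix a contraction of this loop in \(SU(2)\). Its Hamiltonians are quadratic forms, so on the ball \(\{a_5+a_6\le5\eta\}\) they are bounded by an absolute constant times \(\eta\). Apply lemma \ref{loops} in the variables \((z_1;z_5,z_6)\). For \(A\) large enough we get a Hamiltonian diffeomorphism which equals \(\Gamma\) near the set in question. On the coordinates \(a\), the map \(\Gamma\) acts by the required shift.
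\end{proof}

Fix an absolute constant \(\eta>0\) so small that, with \(\theta=A\eta\),
\begin{equation}\label{eta}
6\theta+32\eta<\tfrac12.
\end{equation}

\begin{prop}\label{lebesgue}
On \([0,\eta)^n\), the measure \(m\) is a multiple of the Lebesgue measure.
\end{prop}

\begin{proof}
\textsl{Conditioning.} Restrict \(m\) to
\[[0,50)^4\times[0,\eta)\times[2\eta,3\eta)\times[0,\eta)^{n-6},\]
and disintegrate it over the last \(n-4\) variables. For almost every value of these variables, the conditional measure \(\nu\) on \([0,50)^4\) has the following properties:
\begin{itemize}
\item it is symmetric in its four variables;
\item it is \(r\)-periodic in each variable on \([\theta,50)\), where \(r=a_6-a_5\in(\eta,3\eta)\);
\item it satisfies (a) of lemma \ref{props}, for the functions \(W(u,x)\) and indicators of intervals \([u,v)\);
\item it satisfies \(\nu(X(b_1))+\nu(X(b_2))\le\nu(X_0(b_1+b_2))\) for \(b_j\in(20,21]\).
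\end{itemize}
The last two properties hold almost everywhere for all rational parameters. They extend to all parameters by continuity from the left. Fix such a \(\nu\).

By periodicity, two bounded functions have the same \(\nu\)-integral if, in one of the variables, their difference is supported in \([\theta,50)\) and has zero \(r\)-periodization. We denote this relation by \(\equiv\). Put
\[e=\frac1r(\one_{20+r}-\one_{20}),\qquad\Delta_x=xe-\one_x,\qquad\Delta=\frac1r\int_{20}^{20+r}\Delta_x\,dx.\]
Then \(\Delta_x\equiv\frac1r\int_{20}^{20+r}W(u,x)\,du\). So \(\Delta_x\) and \(\Delta\) can be used in (a) in place of \(W\). Moreover, \(\Delta_{x+r}\equiv\Delta_x\) for \(x\ge\theta\), and hence
\begin{equation}\label{average}
\frac1r\int_0^r\one_{b+t}\,dt\equiv\Big(b+\frac r2\Big)e-\Delta\qquad(\theta\le b\le45).
\end{equation}
Introduce a symmetric bilinear form, a function and a number:
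\[\langle f,g\rangle=\nu(f\otimes g\otimes\one_1\otimes\one_1),\qquad q(x)=\langle e,\Delta_x\rangle,\qquad\bar q=\langle e,\Delta\rangle.\]
The function \(q\) is nonnegative and continuous from the left. For \(x\ge\theta\) it is \(r\)-periodic with mean \(\bar q\). We shall show that it vanishes.

\textsl{The main inequality.} Take \(b_j=20+t_j\) in the packing inequality, and average over \(t_1,t_2\in(0,r]\). Apply \eqref{average} in the variable \(a_1\), for each fixed \((a_2,a_3,a_4)\). The constant multiples of \(e\) cancel. The term \(\Delta\) occurs twice on the left and once on the right. With \(G=P_0-2P\), and by the symmetry of \(\nu\), the result is
\begin{equation}\label{key}
3\,\langle e,G\one_1\rangle\le\langle\Delta,\one_1\rangle.
\end{equation}

Since \(\one_1=e-\Delta_1\), property (a) bounds the right-hand side:
\[\langle\Delta,\one_1\rangle=\bar q-\langle\Delta,\Delta_1\rangle\le\bar q.\]
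For the left-hand side, note that \(G(1)=0\), \(G'(x)=2-3x\), and \(\int_0^1xG'(x)\,dx=0\). Therefore
\[G\one_1=-\int_0^1G'(x)\one_x\,dx=\int_0^1(2-3x)\Delta_x\,dx,\]
and \eqref{key} gives
\begin{equation}\label{key2}
3\int_0^1(2-3x)\,q(x)\,dx\le\bar q.
\end{equation}

Choose \(\theta'\in[\theta,\theta+r)\) so that \(1-\theta'\) is a multiple of \(r\), and divide \([\theta',1]\) into intervals of length \(r\). On each of them, \(2-3x\) is at least its mean minus \(3r/2\). Since \(q\ge0\) and \(\int_0^1(2-3x)\,dx=\frac12\), we get
\[\int_{\theta'}^1(2-3x)\,q(x)\,dx\ge\bar q\,\Big(\frac12-2\theta'-\frac{3r}2\Big).\]
Together with \eqref{key2} this yields
\[3\int_0^{\theta'}(2-3x)\,q(x)\,dx+\bar q\,\Big(\frac12-6\theta'-\frac{9r}2\Big)\le0.\]
The last bracket is positive by \eqref{eta}, and \(2-3x>0\) on \([0,\theta']\). Hence \(\bar q=0\), and \(q=0\) almost everywhere on \([0,\theta']\). By periodicity and continuity from the left, \(q=0\) on all of \((0,1]\).

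\textsl{Additivity.} Let \(x,y>0\), \(x+y\le\eta\), and \(W=W(y,x)\). Since \(W=\Delta_x+\Delta_y-\Delta_{x+y}\), we have \(\langle e,W\rangle=0\). Applying (a) to \(\Delta_\eta=\eta e-\one_\eta\) and to \(\one_1-\one_\eta\), we obtain
\[0\le\nu(\one_\eta\otimes W\otimes\one_\eta\otimes\one_\eta)\le\langle\one_\eta,W\rangle\le\eta\,\langle e,W\rangle=0.\]
Integrate this over the last \(n-4\) variables. The weight in the sixth variable is then the indicator of \([2\eta,3\eta)\), which equals \(\one_\eta+W(2\eta,\eta)\). By (a) for \(m\), the integral remains zero if we replace this weight by \(\one_\eta\). For the same reason we may then replace each \(\one_\eta\) by any \(\one_{x_i}\) with \(x_i\le\eta\).

It follows, using the symmetry of \(m\), that the function \(m(\one_{x_1}\otimes\dots\otimes\one_{x_n})\) is additive in each variable on \((0,\eta]\). It is also monotone, so it equals \(c\,x_1\cdots x_n\) for a constant \(c\ge0\).
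\end{proof}

\subsection{Proof of theorem \ref{local}}

Dilations take invariant quasi-integrals to invariant quasi-integrals. So for finite \(R\) we may assume \(R=100n\). We shall show that \(\mu(F)=c\int F\) for \(F\in C_c^\infty(D(\eta)^n)\). This gives the theorem with \(\kappa=\eta/(100n)\). The case \(R=\infty\) follows by exhaustion.

Fix \(\ve>0\). Choose finitely many disjoint smooth closed disks \(E_l\subset D(\eta)\) of small diameter which cover all but \(\ve\) of the area. By (B), there are functions \(0\le f_l\le1\), supported inside \(E_l\) and Hamiltonian conjugate to radial functions on \(D(\eta)\), with \(\sum\int f_l>\eta-2\ve\). Let \(0\le\chi\le1\) be a radial function with compact support in \(D(\eta)\), equal to \(1\) near the disks \(E_l\) and near the projections of \(\supp F\).

The functions \(f_\alpha=f_{\alpha_1}\otimes\dots\otimes f_{\alpha_n}\) and \(\chi^{\otimes n}\) commute pairwise, and each of them is conjugate to a toric function. By proposition \ref{lebesgue}, \(\mu=c\int\) on their span. Pick a point \(z_\alpha\) in each product \(E_{\alpha_1}\times\dots\times E_{\alpha_n}\). If the disks are small enough, then \(F^-\le F\le F^+\), where
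\[F^\pm=\sum_\alpha F(z_\alpha)f_\alpha\pm\Big(\ve\chi^{\otimes n}+\|F\|\Big(\chi^{\otimes n}-\sum_\alpha f_\alpha\Big)\Big).\]
Thus both \(\mu(F)\) and \(c\int F\) lie between \(c\int F^-\) and \(c\int F^+\). These two numbers differ by \(O(\ve)\), and the claim follows. \qed

\subsection{Proof of theorem \ref{main}}

Properties (i)--(iii) imply that \(\zeta\) is \(1\)-Lipschitz. Its restriction to functions supported in \(\iota(B(R))\) is an invariant quasi-integral. By theorem \ref{local} there is \(c\ge0\) with \(\zeta=c\lambda\) on functions supported in \(U\). The same holds for every Hamiltonian image of \(U\), and these images cover \(M\).

We claim that \(\zeta-c\lambda\) is monotone. Let \(F\le G\) and \(\ve>0\). Choose finitely many disjoint closed balls \(E_l\) of small diameter, each contained in a Hamiltonian image of \(U\), which cover all but \(\ve\) of the measure. Choose smooth functions \(0\le f_l\le1\) supported in \(E_l\), with \(\lambda(\sum f_l)>1-2\ve\). If the diameters are small enough, there is a smooth \(F'\) which is constant near each \(E_l\) and satisfies \(\|F'-F\|<\ve\).

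Put \(c_l=\min_{E_l}(G-F)\). The functions \(F'\) and \(f_l\) commute pairwise, and \(F'+\sum c_lf_l\le G+\ve\). Hence
\[\zeta(G)\ge\zeta(F)+c\,\lambda\Big(\sum c_lf_l\Big)-2\ve.\]
Letting \(\ve\) and the diameters tend to zero, we get \(\zeta(G)-\zeta(F)\ge c\lambda(G-F)\), as claimed.

Taking \(F=0\) and \(G=1\) gives \(c\le1\). If \(c=1\), the monotone functional \(\zeta-\lambda\) vanishes on constants, and so it is zero. If \(c<1\), then \(\zeta_0=(\zeta-c\lambda)/(1-c)\) has the required properties. \qed

\subsection{Proof of theorem \ref{gap}}

Fix \(U\) as in theorem \ref{main}, and a smooth partition of unity \(\rho_1,\dots,\rho_N\) subordinate to a cover of \(M\) by Hamiltonian images of \(U\). These choices do not depend on \(\zeta\). Since \(\zeta(\rho_i)=c\lambda(\rho_i)\), inequality \eqref{pb} gives
\[1-c=\zeta\Big(\sum\rho_i\Big)-\sum\zeta(\rho_i)\le\sum_{i=2}^N\Pi(\rho_1+\dots+\rho_{i-1},\rho_i)\le C_0\sqrt K,\]
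where \(C_0\) depends only on the partition. By theorem \ref{main}, \(|\zeta(F)-\lambda(F)|\le2(1-c)\|F\|\). So the first assertion holds with \(C=2C_0\). If \(\zeta\) vanishes on a nonempty open set, then \(c=0\), and the second assertion follows. \qed

\section{Discussion}

It may help to see where the dimension enters. Apply proposition \ref{packing} with \(k\) disks \(D\) in place of three, and test it on the product of \(k+1\) copies of the Lebesgue measure on \([s,\infty)\), where \(0<s<1\). The total mass of the two small domains exceeds that of the large one by
\[s(1-s)^k\Big(\frac{k(1-s)}2-1\Big).\]
The negative term is the cost of cutting one disk in two. The positive term comes from the twists, and is proportional to \(k\). For small \(s\) the sum is positive exactly when \(k\ge3\), which accounts for four complex dimensions. The other two are used in lemma \ref{props}(c) to make the toric measure periodic. We have not determined the least dimension in which theorem \ref{main} holds. The computation suggests that eight is the limit of this method.

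We also do not settle the global existence problem, see \cite{En}. Theorem \ref{main} says that in high dimensions the non-linear part \(\zeta_0\) vanishes on a definite ball, as the quasi-states of Entov and Polterovich do. It does not say whether such a \(\zeta_0\) exists on a given closed manifold, for instance on the torus \(T^{2n}\) with \(n\ge6\). Nor does it say whether \(\zeta_0\) must satisfy \eqref{pb}.

\end{document}
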